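\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\w}{{\bf w}}
\newcommand{\s}{{\bf s}}
\newcommand{\tv}{{\bf t}}
\newcommand{\bv}{{\bf b}}
\newcommand{\vv}{{\bf v}}
\newcommand{\uv}{{\bf u}}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

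\begin{document}

\title{Weighted $\ell_1$ Minimization Attains the Weak Threshold\\ on Every Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weighted $\ell_1$ minimization when the support of the signal is chosen
after the measurement matrix is known, and only the signs of the nonzero entries
are random. The number of Gaussian measurements needed in this setting is the
sectional threshold of Khajehnejad, Xu, Avestimehr and Hassibi, who bounded it by
paying for a union bound over supports. We prove that the sectional threshold
equals the weak threshold. Above it, one Gaussian matrix recovers almost all sign
patterns on every support at once, stably and robustly. Below it, almost all sign
patterns fail on every support. The result is nonasymptotic, allows any number of
classes and any weights, and covers linear and sublinear sparsity. The proof rests
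on a deterministic inequality: averaged over the signs, the error of a regularized
dual certificate has a vanishing Lipschitz constant as a function of the matrix.
We then show that, for linear sparsity, a bounded number of random bits suffices
to reach the weak threshold for every signal. We construct a bounded list of
explicit sparse matrices such that each signal, with arbitrary support and signs,
is recovered by all but an arbitrarily small fraction of them.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A sparse vector can be recovered from an underdetermined system of linear
equations by minimizing the $\ell_1$ norm. For Gaussian matrices the theory of
this method comes in two forms \cite{D06,DT09}. The \emph{weak} threshold concerns
one signal that is independent of the matrix, and it is known exactly
\cite{Sto,CRPW,ALMT}. The \emph{strong} threshold concerns all sparse signals at
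once, and its guarantees are much smaller. When the number $m$ of measurements is
half of the dimension $n$, the weak threshold allows about $0.385m$ nonzero
entries, and the strong bound of \cite{D06} about $0.089m$. For $k\ll n$ nonzero
entries, the two analyses in \cite{DT09} ask for about $2k\log(n/k)$ and
$2ek\log(n/k)$ measurements.

Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} extended this theory to signals
whose entries fall into classes of different sparsity, and to $\ell_1$ norms with
one weight per class. The exact weak threshold and the optimal weights for this
model are now well understood \cite{OKH,DJRV}. The paper \cite{KXAH} also considers
an intermediate notion, the \emph{sectional} threshold, which asks for recovery on
all supports and for almost all sign patterns.\footnote{We follow the terminology
of \cite{KXAH}. In \cite{D06} the same word refers to a typical support and all
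sign patterns, which is a different problem.} This is the relevant notion when a
matrix is fixed once, and supports are then produced by a process that may depend
on it. In \cite{KXAH} it is bounded by adding the entropy of the set of supports
to the exponent of the failure probability. For sparse signals this entropy is
most of what separates the weak bound from the strong one, so it is natural to
expect that it must be paid for.

Random signs have long been used to simplify recovery problems
\cite{CR,Tropp,CP}, together with a support that is random or independent of the
matrix. The Gaussian weak threshold has also been found for other ensembles
\cite{BLM} and for structured matrices, in experiments \cite{MJGD} and in recent
theory \cite{Proj}, again for such supports. Deterministic matrices that handle
every signal are known through expanders \cite{CRVW,BGIKS} and restricted
isometries (see \cite{KM} for recent progress), but these do not give the sharp
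thresholds.

This paper makes two contributions. First, we prove that the entropy of the
supports costs nothing: the sectional threshold equals the weak threshold. Thus a
Gaussian matrix with $m=n/2$ recovers almost all sign patterns on \emph{every} set
of $0.385m$ coordinates, and for $1\ll k\ll n$ the sharp constant on every support
is $2$. The reason is that the \emph{fraction} of sign patterns that are recovered
is far more concentrated than the event that one given pattern is recovered. Its
large deviations have probability $e^{-\Lambda m}$ for every fixed $\Lambda$, at
any fixed relative distance from the threshold. Second, we ask how much randomness
the weak threshold needs when the signal is entirely arbitrary. For linear
sparsity the answer is a bounded number of bits, with explicit matrices that have
boundedly many nonzero entries in each column.

Several ingredients come from earlier work. Mean values are computed with Gordon's
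comparison theorem \cite{Gor88} in the convex form of \cite{TOH,TAH}, and one step
uses an argument of Foygel and Mackey \cite{FM}. The passage from an approximate
dual certificate to exact recovery follows the pattern of \cite{Gross,BLM}, and
Lemma~\ref{lem:cond} is a weighted version of a net argument familiar from erasure
robust frames \cite{Wang}. The gain in concentration is analogous to that of
spectral statistics \cite{GZ}. The reduction of randomness adapts ideas from
coding theory, namely Ahlswede's elimination technique \cite{Ahl} and the use of
permutations and expanders to spread adversarial errors over short blocks
\cite{AEL,Smith}. The new step is Lemma~\ref{lem:lip}, and its use to remove the
cost of the union bound.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:problem}
describes the model. The results are stated in Section~\ref{sec:results} and
proved in Section~\ref{sec:derivation}. Section~\ref{sec:prior} treats prior
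information that depends on the matrix, and Section~\ref{sec:conclusion} lists
what remains open. Three lemmas are proved in the appendix.

\section{Basic Definitions and Notations}
\label{sec:notation}

Vectors and matrices are written in bold. We write $\|\cdot\|$ for the Euclidean
norm and $\|\cdot\|_F$ for the Frobenius norm. For $S\subseteq\{1,\dots,n\}$, $\Sb$
is the complement and $\z_S$ is the restriction of $\z$ to $S$. For positive
weights $\w$ we put $\|\z\|_{\w}=\sum_i w_i|z_i|$. The vectors $\g\in\R^n$ and
$\h\in\R^m$ are independent and standard Gaussian. Logarithms are natural.

For a standard Gaussian variable $g$ with density $\varphi$, and $t\ge0$, let
\[
\varrho(t)=\E(|g|-t)_+^2=2\varphi(t)\int_0^\infty y^2e^{-ty-y^2/2}\,dy .
\]
The function $\varrho$ decreases from $1$ to $0$. The integral shows that
$e^{t^2/2}\varrho(t)$ also decreases, and $\varrho(t)\ge\Prob\{|g|\ge t+1\}$. Hence,
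with an absolute constant $c_0\in(0,1]$,
\begin{equation}
\varrho(Rt)\le e^{-(R^2-1)t^2/2}\varrho(t)\quad(R\ge1),
\qquad \varrho(t)\ge c_0e^{-t^2}.
\label{eq:rho}
\end{equation}

\begin{definition}
For weights $\w$ and a nonempty set $S$, let
\[
J(\tau)=|S|+\tau^2\|\w_S\|^2+\sum_{i\notin S}\varrho(\tau w_i),\qquad
\Delta(S,\w)=\inf_{\tau>0}J(\tau),\qquad
k_{\w}=\frac{\|\w_S\|^2}{\|\w_S\|_\infty^2}.
\]
\end{definition}

The quantity $\Delta$ is the usual expression for the weak threshold
\cite{Sto,CRPW,ALMT}. The quantity $k_{\w}$ is the effective number of signs on
$S$. It equals $|S|$ for equal weights, and always $k_{\w}\le|S|\le\Delta$.

We use two standard concentration inequalities \cite{Ledoux}. An $L$-Lipschitz
function of a standard Gaussian vector has variance at most $L^2$, and deviates
from its mean by $r$ in a given direction with probability at most
$e^{-r^2/2L^2}$. By Talagrand's inequality, a convex $L$-Lipschitz function of
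independent uniform signs deviates from its median by $r$ or more with probability
at most $4e^{-r^2/16L^2}$.

\section{Problem Description}
\label{sec:problem}

Unless stated otherwise, $\A$ is an $m\times n$ matrix with i.i.d.\
$\mathcal N(0,1)$ entries. A signal $\x$ is \emph{recovered} if it is the unique
solution of
\begin{equation}
\min\ \|\hat\x\|_{\w}\quad\text{subject to}\quad \A\hat\x=\A\x .
\label{eq:wl1}
\end{equation}

\begin{definition}
A \emph{nonuniform sparse model} consists of a partition $K_1,\dots,K_u$ of
$\{1,\dots,n\}$ with $|K_j|=n_j$, and integers $0\le k_j\le n_j$, not all zero. A
support $S$ is \emph{admissible} if $|S\cap K_j|=k_j$ for all $j$. A signal
belongs to the model if it vanishes outside some admissible support. The weights
are $w_i=\omega_j>0$ for $i\in K_j$, and we put $k=\min\{k_j:k_j>0\}$.
\end{definition}

All admissible supports have the same value of $\Delta$, namely
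\begin{equation}
\Delta=\inf_{\tau>0}\sum_{j=1}^u
\Big(k_j(1+\tau^2\omega_j^2)+(n_j-k_j)\varrho(\tau\omega_j)\Big),
\label{eq:Delta}
\end{equation}
and they satisfy $k_{\w}\ge k$. In the \emph{proportional} model we have
$n_j=\gamma_jn$ and $k_j=p_jn_j$, with fixed $\gamma_j>0$ and $p_j\in(0,1)$. Then
$\Delta=\delta_cn$, where
\begin{equation}
\delta_c=\inf_{\tau>0}\sum_{j=1}^u\gamma_j
\Big(p_j(1+\tau^2\omega_j^2)+(1-p_j)\varrho(\tau\omega_j)\Big).
\label{eq:deltac}
\end{equation}

For a sign pattern $\s\in\{\pm1\}^S$, define
\[
\ell_{S,\s}(\z)=\sum_{i\in S}w_is_iz_i+\sum_{i\notin S}w_i|z_i| .
\]
If $s_ix_i\ge0$ for all $i\in S$, then a comparison of each coordinate gives
\begin{equation}
\|\x+\z\|_{\w}-\|\x\|_{\w}\ \ge\ \ell_{S,\s}(\z)-2\|\x_{\Sb}\|_{\w}.
\label{eq:descent}
\end{equation}

\begin{definition}
The pair $(S,\s)$ is \emph{$(c,C)$-stable} for $\A$ if
\begin{equation}
\frac{\ell_{S,\s}(\z)}{\|\w_S\|}\ \ge\ c\|\z\|-C\frac{\|\A\z\|}{\sqrt m}
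\qquad\text{for all }\z\in\R^n .
\label{eq:stable}
\end{equation}
It \emph{fails} if no signal with support $S$ and signs $\s$ is a solution of
\eqref{eq:wl1}.
\end{definition}

If $(S,\s)$ is stable, then by \eqref{eq:descent} every signal that vanishes
outside $S$ and has $s_ix_i\ge0$ on $S$ is recovered, whatever its amplitudes. More
generally, suppose only that $s_ix_i\ge0$ on $S$, let $\|\y-\A\x\|\le\zeta$, and let
$\hat\x$ minimize $\|\hat\x\|_{\w}$ subject to $\|\y-\A\hat\x\|\le\zeta$. Applying
\eqref{eq:descent} and \eqref{eq:stable} to $\z=\hat\x-\x$ gives
\begin{equation}
\|\hat\x-\x\|\le\frac2c\left(\frac{\|\x_{\Sb}\|_{\w}}{\|\w_S\|}
+\frac{C\zeta}{\sqrt m}\right).
\label{eq:robust}
\end{equation}

\section{Summary of Main Results}
\label{sec:results}

We address two problems.
\begin{itemize}
\item{\bf Problem 1.} How many Gaussian measurements are needed so that, with high
probability, almost all sign patterns are recovered on every admissible support?
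Which weights are optimal for this purpose?
\item{\bf Problem 2.} How many random bits are needed to choose a matrix that
recovers any given signal of the model, with high probability, at the weak
threshold?
\end{itemize}

The basic estimate concerns one support and arbitrary weights. Its point is that
the exponent $\Lambda$ can be taken as large as we like without changing the
margin $\eps$.

\begin{thm}
\label{thm:one}
For every $\eps\in(0,\frac12]$ and $\Lambda\ge1$ there are $k_0,c,C>0$ with the
following property. Let $\w$ be any positive weights, and let $S$ satisfy
$k_{\w}\ge k_0$.
\begin{enumerate}
\item If $\Delta(S,\w)\le(1-\eps)m$, then with probability at least
$1-e^{-\Lambda m}$ the pair $(S,\s)$ is $(c,C)$-stable for all but a fraction
$e^{-ck_{\w}}$ of the sign patterns $\s$.
\item If $\Delta(S,\w)\ge(1+\eps)m$, then with probability at least
$1-e^{-\Lambda m}$ the pair $(S,\s)$ fails for all but a fraction $e^{-ck_{\w}}$
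of the sign patterns $\s$.
\end{enumerate}
\end{thm}

This leads to the answer to Problem 1.

\begin{thm}
\label{thm:main}
For every $\eps\in(0,\frac12]$ there are $k_0,c,C>0$ such that, for every
nonuniform sparse model with $k\ge k_0$ and all class weights, the following
statements hold with probability at least $1-e^{-m}$.
\begin{enumerate}
\item If $\Delta\le(1-\eps)m$, then on \emph{every} admissible support all but a
fraction $e^{-ck}$ of the sign patterns are $(c,C)$-stable.
\item If $\Delta\ge(1+\eps)m$, then on \emph{every} admissible support all but a
fraction $e^{-ck}$ of the sign patterns fail.
\end{enumerate}
\end{thm}

The constants do not depend on the dimension, the number of classes or the
weights. In the proportional model, the sectional threshold for $m/n$ is therefore
the weak threshold \eqref{eq:deltac}, and the entropy term that \cite{KXAH} adds to
the combinatorial exponent can be dropped. It follows that the same weights are
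optimal for both thresholds. Let
\[
\psi(p)=\min_{t\ge0}\big(p(1+t^2)+(1-p)\varrho(t)\big).
\]
Minimizing \eqref{eq:deltac} over the weights shows that the best $\omega_j$ is the
minimizer for $p=p_j$, and that the best sectional threshold is
$\sum_j\gamma_j\psi(p_j)$. For a single class with $k\to\infty$ and $k/n\to0$, we
have $\Delta=(2+o(1))k\log(n/k)$, and this is the sharp number of measurements on
every support.

Theorem~\ref{thm:main} can also be read as a statement about the randomly
projected cross-polytope. Up to the weak threshold, \emph{every} set of $k$
antipodal pairs of vertices spans a face for almost all ways of choosing one vertex
from each pair. Beyond the weak threshold, no set does.

We turn to Problem 2. The signs of an arbitrary signal can be randomized by
multiplying the columns of the matrix by a sign vector. A short list of sign
vectors, fixed in advance, is enough.

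\begin{thm}
\label{thm:masks}
In the setting of Theorem~\ref{thm:main}(1), there are $c',C'>0$, depending only on
$\eps$, with the following property. Let $\xiv^1,\dots,\xiv^D\in\{\pm1\}^n$ be
uniform and independent of each other and of $\A$, where $D\le e^{c'k}$. With
probability at least $1-2e^{-m}$, every signal of the model is recovered by all but
at most $C'm/k$ of the matrices $\A\diag(\xiv^1),\dots,\A\diag(\xiv^D)$.
\end{thm}

The matrix and the list may be made public before the signal is chosen. Only the
index in the list has to be random. In the proportional model, a failure
probability $\eta$ then costs $\log_2(1/\eta)+O(1)$ random bits for large $n$.
Theorem~\ref{thm:masks} still uses randomness to produce the list. The next result
removes it.

\begin{thm}
\label{thm:explicit}
Fix a proportional model with its weights, a number $\delta>\delta_c$, and
$\eta>0$. There are constants $D,d,C$ and a deterministic polynomial time algorithm
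that, for all large $n$, outputs matrices $\A^{(1)},\dots,\A^{(D)}$ with the
following properties.
\begin{enumerate}
\item Each matrix has at most $\delta n$ rows and at most $d$ nonzero entries per
column. The entries lie in a fixed finite set of rational numbers.
\item For every $\x\in\R^n$ and every admissible $S$, at least $(1-\eta)D$ of the
matrices are such that every solution of \eqref{eq:wl1} satisfies
$\|\hat\x-\x\|_1\le C\|\x_{\Sb}\|_1$.
\end{enumerate}
In particular, every signal of the model is recovered by at least $(1-\eta)D$ of
the matrices.
\end{thm}

In general the bounded number of bits cannot be reduced to zero. For a single
class with $p\in[\frac12,1)$ we have $\psi(p)<1$. On the other hand, any vector in
the null space is then a difference of two signals of the model (up to rounding of
$pn$), so no single matrix with fewer than $n$ rows distinguishes all of them.

\section{Derivation of the Main Results}
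\label{sec:derivation}

Recovery is decided by the existence of a dual certificate. We first show that a
regularized measure of the distance to a certificate is extremely concentrated. We
then compute its typical size on the two sides of the threshold, and convert the
resulting approximate statements into exact ones.

\subsection{Concentration of the Certificate Error}
\label{sec:conc}

Let $\tv$ be a positive multiple of $\w$ with $\|\tv_S\|^2\le m$. For a sign
pattern $\s$, let $\bv(\s)\in\R^n$ have the entries $t_is_i$ on $S$ and zeros
elsewhere. Let $\mathcal Q\subset\R^n$ be compact, convex and symmetric, and let
$\mu>0$. Define the \emph{certificate error}
\begin{equation}
f(\A,\s)=\min_{\lam\in\R^m,\ \vv\in\mathcal Q}
\Big(\|\A^T\lam-\bv(\s)-\vv\|^2+\mu m\|\lam\|^2\Big)^{1/2},
\label{eq:f}
\end{equation}
and its quadratic means
\[
G(\A)=\big(\E_{\s}f(\A,\s)^2\big)^{1/2},\qquad
M=\big(\E_{\A}G(\A)^2\big)^{1/2},
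\]
where $\s$ is uniform. Taking $\lam=0$ and $\vv=0$ shows that $f\le\sqrt m$.

We need a variance bound on the discrete cube for functions that are Lipschitz but
not necessarily convex. It is proved in Appendix~\ref{app:cube}.

\begin{lem}
\label{lem:cube}
Suppose that $F:\{\pm1\}^S\to\R$ is odd and that
$|F(\s)-F(\s')|\le\|\bv(\s)-\bv(\s')\|$ for all $\s,\s'$. Then
$\E F^2\le4\|\tv_S\|_\infty\|\tv_S\|$.
\end{lem}

The next lemma is the key to our results. No randomness of $\A$ is involved in it.

\begin{lem}
\label{lem:lip}
For all $m\times n$ matrices $\A$ and $\Hm$,
\[
|G(\A+\Hm)-G(\A)|\le\sigma\|\Hm\|_F,\qquad\text{where}\quad
\sigma^2=\frac{4}{\mu\sqrt{k_{\w}}}.
\]
\end{lem}

\begin{proof}
The set
\[
\mathcal W=\big\{(\A^T\lam-\vv,\ \sqrt{\mu m}\,\lam):
\lam\in\R^m,\ \vv\in\mathcal Q\big\}\subset\R^{n+m}
\]
is closed, convex and symmetric, and $f(\A,\s)$ is the distance from $(\bv(\s),0)$
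to $\mathcal W$. The nearest point map onto $\mathcal W$ is odd and $1$-Lipschitz.
Let $\lam(\s),\vv(\s)$ be the minimizers in \eqref{eq:f}. For each unit vector
$\boldsymbol\theta\in\R^m$, Lemma~\ref{lem:cube} thus applies to
$F(\s)=\sqrt{\mu m}\,\langle\boldsymbol\theta,\lam(\s)\rangle$. Since
$\|\tv_S\|_\infty\|\tv_S\|=\|\tv_S\|^2/\sqrt{k_{\w}}\le m/\sqrt{k_{\w}}$, it gives
\[
\E_{\s}\langle\boldsymbol\theta,\lam(\s)\rangle^2\le\sigma^2 .
\]
Applying this to each column of $\Hm$ yields
$\E_{\s}\|\Hm^T\lam(\s)\|^2\le\sigma^2\|\Hm\|_F^2$.

Now use $\lam(\s)$ and $\vv(\s)$ as competitors in the problem for $\A+\Hm$. This
gives $f(\A+\Hm,\s)\le f(\A,\s)+\|\Hm^T\lam(\s)\|$. By the triangle inequality for
the quadratic mean over $\s$, we obtain $G(\A+\Hm)\le G(\A)+\sigma\|\Hm\|_F$.
Exchanging the two matrices completes the proof.
\end{proof}

For one sign pattern, the same argument gives only a Lipschitz constant of the
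size of $\|\lam\|$. The gain comes from the fact that the certificates of different
sign patterns point in nearly orthogonal directions, so a perturbation of the
matrix cannot affect many of them at once.

\begin{lem}
\label{lem:conc}
For all $a,\mu,\Lambda>0$ there is $k_1$ such that the following holds when
$k_{\w}\ge k_1$. With probability at least $1-\frac12e^{-\Lambda m}$ over $\A$, all
but a fraction $4e^{-a^2k_{\w}/16}$ of the sign patterns satisfy
\[
|f(\A,\s)-M|\le3a\sqrt m .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lip} and Gaussian concentration, $|M-\E G|\le\sigma$ and
\[
\Prob\{|G(\A)-\E G|>a\sqrt m\}\le2\exp\big(-a^2\mu m\sqrt{k_{\w}}/8\big).
\]
The right side is at most $\frac12e^{-\Lambda m}$ once
$a^2\mu\sqrt{k_{\w}}\ge8(\Lambda+2)$.

Now fix $\A$. As a distance to a convex set, $f(\A,\cdot)$ extends to a convex
function on $\R^S$ with Lipschitz constant $\|\tv_S\|_\infty\le\sqrt{m/k_{\w}}$. By
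Talagrand's inequality, it is within $a\sqrt m$ of its median for all but a
fraction $4e^{-a^2k_{\w}/16}$ of the sign patterns. Integrating the same inequality
shows that this median is within $8\sqrt{m/k_{\w}}$ of $G(\A)$. Finally,
$\sigma+8\sqrt{m/k_{\w}}\le a\sqrt m$ for large $k_{\w}$.
\end{proof}

To estimate $M$ we use the Gaussian min-max theorem in the following form. Let
$\mathcal K\subset\R^n$ be compact and convex, let $\mathcal R\subset[0,\infty)$ be
compact, and put
\[
\Phi=\min_{\|\lam\|\in\mathcal R}\dist(\A^T\lam,\mathcal K),\qquad
\phi=\min_{r\in\mathcal R}\big(\dist(r\g,\mathcal K)-r\|\h\|\big)_+ .
\]
Then, for every real $\alpha$,
\begin{align}
\Prob\{\Phi<\alpha\}&\le2\,\Prob\{\phi\le\alpha\},\label{eq:gordon1}\\
\Prob\{\Phi>\alpha\}&\le2\,\Prob\{\phi\ge\alpha\}
\quad\text{if }\mathcal R=[0,R].\label{eq:gordon2}
\end{align}
This is the theorem of \cite{Gor88,TOH,TAH} applied to the representation
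\[
\dist(\A^T\lam,\mathcal K)=\max_{\|\uv\|\le1}
\Big(\langle\uv,\A^T\lam\rangle-\max_{\vv\in\mathcal K}\langle\uv,\vv\rangle\Big).
\]
In the auxiliary problem $\langle\uv,\A^T\lam\rangle$ is replaced by
$\|\lam\|\langle\g,\uv\rangle+\|\uv\|\langle\h,\lam\rangle$. Optimizing over $\uv$
and over the direction of $\lam$ gives $\phi$.

\subsection{Upper Bound on the Number of Measurements}
\label{sec:upper}

An approximate certificate gives exact recovery if no vector close to the null
space is concentrated on $S$. The next lemma provides this with an arbitrarily
large exponent. It is proved in Appendix~\ref{app:cond}.

\begin{lem}
\label{lem:cond}
For all $\eps\in(0,1)$ and $\Lambda\ge1$ there is $C_1=C_1(\eps,\Lambda)$ with the
following property. Let $\tv$ be positive and suppose that
$|S|+\sum_{i\notin S}\varrho(t_i)\le(1-\eps)m$. Then, with probability at least
$1-\frac12e^{-\Lambda m}$,
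\begin{equation}
\sqrt m\,\|\z\|\le C_1\big(\|\A\z\|+\|\z_{\Sb}\|_{\tv}\big)
\qquad\text{for all }\z\in\R^n .
\label{eq:cond}
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:one}(1)]
Choose $\tau$ with $J(\tau)\le(1-7\eps/8)m$. If $\tau^2\|\w_S\|^2<\eps m/8$,
increase $\tau$ until equality holds. This increases $J$ by at most $\eps m/8$, so
we may assume that
\[
J(\tau)\le(1-3\eps/4)m,\qquad \tau^2\|\w_S\|^2\ge\eps m/8 .
\]
Put $\kappa=\eps/8$ and $\tv=\tau\w/(1-\kappa)$. We use the shrunken box
\[
\mathcal Q=\{\vv:\ \vv_S=0,\ |v_i|\le(1-\kappa)t_i\text{ for }i\notin S\}.
\]
For every $\s$, the set $\mathcal K=\bv(\s)+\mathcal Q$ satisfies
\begin{equation}
\E\dist(\g,\mathcal K)^2=|S|+\|\tv_S\|^2+\sum_{i\notin S}\varrho(\tau w_i)
\le\frac{J(\tau)}{(1-\kappa)^2}\le(1-\eps/2)m .
\label{eq:distK}
\end{equation}
In particular $\eps m/8\le\|\tv_S\|^2\le m$. Since $t_i\ge\tau w_i$,
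Lemma~\ref{lem:cond} applies with $\eps/2$ in place of $\eps$. Let $C_1$ be its
constant, and define $\mu$ by
\[
5\sqrt\mu\,C_1=\kappa/2 .
\]

We next bound $M$. Because $m\ge\Delta\ge k_0$, we may take $m$ to be large in terms
of $\eps$ and $\Lambda$. By \eqref{eq:distK}, the $\sqrt2$-Lipschitz function
$\dist(\g,\mathcal K)-\|\h\|$ has mean at most $-\eps\sqrt m/8$. It is therefore
positive with probability at most $e^{-\eps^2m/256}$. Apply \eqref{eq:gordon2} with
$\mathcal R=[0,1]$ and let $\alpha$ decrease to $0$. Except with probability
$2e^{-\eps^2m/256}$, there is $\lam$ with $\|\lam\|\le1$ and
$\A^T\lam\in\mathcal K$, and then $f^2\le\mu m$. As $f^2\le m$ always,
\[
M^2\le\mu m+2me^{-\eps^2m/256}\le2\mu m .
\]

Apply Lemma~\ref{lem:conc} with $a=\sqrt\mu$. With probability at least
$1-e^{-\Lambda m}$, inequality \eqref{eq:cond} holds and
$f(\A,\s)\le5\sqrt{\mu m}$ for all but a fraction $4e^{-\mu k_{\w}/16}$ of the sign
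patterns. For each such pattern we can write
\[
\A^T\lam=\bv(\s)+\vv+\uv,\qquad
\vv\in\mathcal Q,\quad\|\lam\|\le5,\quad\|\uv\|\le5\sqrt{\mu m}.
\]
Take the inner product with any $\z\in\R^n$ and use \eqref{eq:cond} twice:
\begin{align*}
\langle\bv(\s),\z\rangle+\|\z_{\Sb}\|_{\tv}
&\ge\kappa\|\z_{\Sb}\|_{\tv}-5\|\A\z\|-5\sqrt{\mu m}\,\|\z\|\\
&\ge\frac\kappa2\|\z_{\Sb}\|_{\tv}-6\|\A\z\|\\
&\ge\frac{\kappa}{2C_1}\sqrt m\,\|\z\|-7\|\A\z\| .
\end{align*}
The left side divided by $\|\tv_S\|$ is $\ell_{S,\s}(\z)/\|\w_S\|$. Since
$\sqrt{\eps m/8}\le\|\tv_S\|\le\sqrt m$, we obtain \eqref{eq:stable} with the
constants $\kappa/(2C_1)$ and $7\sqrt{8/\eps}$. Take
$c=\min\{\kappa/(2C_1),\mu/32\}$ and $k_0$ large.
\end{proof}

\subsection{Lower Bound on the Number of Measurements}
\label{sec:lower}

The certificate error sees only certificates of bounded norm. The next lemma shows
that there are no others. It is proved in Appendix~\ref{app:bounded}.

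\begin{lem}
\label{lem:bounded}
For all $\eps\in(0,\frac12]$ and $\Lambda\ge1$ there is $R_0$ with the following
property. Let $\tv$ be positive and suppose that
\[
\|\tv_S\|^2\le\eps m/4,\qquad
|S|+\sum_{i\notin S}\varrho(t_i)\ge(1+3\eps/4)m .
\]
Then, with probability at least $1-\frac12e^{-\Lambda m}$, every $\lam$ such that
$|(\A^T\lam)_i|\le t_i$ for all $i$ satisfies $\|\lam\|\le R_0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:one}(2)]
A pair that fails for a matrix also fails after rows are deleted. Since
$\Delta\ge k_0$, we may therefore append rows and assume that $m$ is large in terms
of $\eps$.

Put $\tv=\tau\w$, where $\tau$ is chosen so that $\|\tv_S\|^2=\eps m/4$. The
inequality $J(\tau)\ge(1+\eps)m$ gives the hypothesis of Lemma~\ref{lem:bounded}.
Let $R_0$ be its constant, and put
\[
c_2=\frac{\eps^{3/2}}{70},\qquad \sqrt\mu=\frac{c_2}{4R_0},\qquad
\mathcal Q=\{\vv:\ \vv_S=0,\ |v_i|\le t_i\text{ for }i\notin S\}.
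\]
We claim that $M\ge c_2\sqrt m$. Fix $\s$, write $\bv=\bv(\s)$ and
$\mathcal K=\bv+\mathcal Q$, and let $\mathcal C$ be the closed convex cone
$\bigcup_{\theta\ge0}\theta\mathcal K$.

We first bound $\dist(\g,\mathcal C)$, following \cite{FM}. The projection of $\g$
onto $\mathcal C$ has the form $\theta(\g)(\bv+\vv)$ with $\vv\in\mathcal Q$. Since
$\vv$ is orthogonal to $\bv$, the function $\theta(\g)\|\bv\|$ is $1$-Lipschitz. Put
$\bar\theta=\E\theta(\g)+10/\|\bv\|$. By Chebyshev's inequality,
$0\le(\bar\theta-\theta(\g))\|\bv\|\le20$ with probability at least $0.99$. In that
case $\bar\theta\bv+\theta(\g)\vv$ lies in $\bar\theta\mathcal K$, so
\[
\dist(\g,\bar\theta\mathcal K)\le\dist(\g,\mathcal C)+20 .
\]
On the other hand, $\E\dist(\g,\bar\theta\mathcal K)^2=J(\bar\theta\tau)\ge\Delta$,
and this distance has variance at most $1$. Three more applications of Chebyshev's
inequality show that, with probability at least $0.96$,
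\begin{equation}
\dist(\g,\mathcal C)\ge\sqrt{\Delta-1}-30,\qquad
\|\h\|\le\sqrt m+10,\qquad |\langle\g,\bv\rangle|\le10\|\bv\| .
\label{eq:event}
\end{equation}

Assume \eqref{eq:event}. If $r\ge\sqrt\eps/8$, then for large $m$
\[
\dist(r\g,\mathcal K)-r\|\h\|\ge r\big(\dist(\g,\mathcal C)-\|\h\|\big)
\ge\frac{\sqrt\eps}8\cdot\frac{\eps\sqrt m}4 .
\]
If $r\le\sqrt\eps/8$, we use that every point of $\mathcal K$ has inner product
$\|\bv\|^2$ with $\bv$, and obtain
\[
\dist(r\g,\mathcal K)-r\|\h\|\ge\|\bv\|-r(\sqrt m+20)\ge\frac{\sqrt{\eps m}}4 .
\]
Thus $\phi\ge\eps^{3/2}\sqrt m/32$ for $\mathcal R=[0,\mu^{-1/2}]$. By
\eqref{eq:gordon1}, $\Phi\ge\eps^{3/2}\sqrt m/64$ with probability at least $0.92$.
Since $f\le\sqrt m$, the minimizer in \eqref{eq:f} has $\|\lam\|\le\mu^{-1/2}$, and
so $f\ge\Phi$. As $\sqrt{0.92}/64>1/70$, the claim follows.

Apply Lemma~\ref{lem:conc} with $a=c_2/6$. With probability at least
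$1-e^{-\Lambda m}$, the conclusion of Lemma~\ref{lem:bounded} holds and
$f(\A,\s)\ge c_2\sqrt m/2$ for all but a fraction $4e^{-a^2k_{\w}/16}$ of the sign
patterns. Suppose that a signal with support $S$ and one of these patterns were a
solution of \eqref{eq:wl1}. The optimality condition would give $\lam$ with
$\A^T\lam\in\bv(\s)+\mathcal Q$. Then $\|\lam\|\le R_0$, and
$f(\A,\s)\le\sqrt{\mu m}\,R_0=c_2\sqrt m/4$, a contradiction.
\end{proof}

\subsection{Derivation of the Sectional Threshold}
\label{sec:sectional}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that there are at most $e^{C_*\Delta}$ admissible supports, where
$C_*=2/c_0$. Consider a class with $k_j\ge1$, and let $t\ge0$. If
$t^2\ge\frac12\log(n_j/k_j)$, then $k_j(1+t^2)\ge\frac12k_j\log(en_j/k_j)$.
Otherwise \eqref{eq:rho} gives
\[
k_j+(n_j-k_j)\varrho(t)\ge n_j\varrho(t)\ge c_0\sqrt{n_jk_j}
\ge\frac{c_0}2k_j\log\frac{en_j}{k_j}.
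\]
In both cases the $j$th term of \eqref{eq:Delta} is at least
$\frac{c_0}2\log\binom{n_j}{k_j}$. Summing over $j$ proves the count.

For part (1), $\Delta\le m$, so we apply Theorem~\ref{thm:one} with
$\Lambda=C_*+1$ and take a union bound. For part (2), append rows until there are
$m'=\lfloor\Delta/(1+\eps)\rfloor\ge m$ of them. Then $\Delta\le3m'$, and we do the
same with $\Lambda=3C_*+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:masks}]
Fix a matrix $\A$ for which Theorem~\ref{thm:main}(1) holds, and put $c'=c/2$. The
matrix $\A\diag(\xiv)$ recovers $\x$ exactly when $\A$ recovers $\diag(\xiv)\x$.
For a fixed admissible $S$ and a fixed $\s$, the $D$ patterns obtained by
multiplying $\s$ by the vectors $\xiv^i$ are independent and uniform. The
probability that at least $r$ of them are not stable is at most
$D^re^{-crk}\le e^{-crk/2}$. There are at most $e^{(C_*+1)m}$ pairs $(S,\s)$. With
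$r=\lceil2(C_*+2)m/(ck)\rceil$, a union bound shows that every pair has fewer than
$r$ exceptions, with probability at least $1-e^{-m}$. Every signal of the model
vanishes outside $S$ and has $s_ix_i\ge0$ on $S$ for some such pair.
\end{proof}

\subsection{Explicit Matrices}
\label{sec:explicit}

We apply one fixed small matrix to many blocks of coordinates. The seed rearranges
the coordinates so that most blocks contain the right number of nonzero entries,
and a few more rows take care of the remaining blocks. We use two known explicit
constructions.

\begin{enumerate}
\item[(E1)] For all $\theta,\chi>0$ there are $\beta>0$ and $d_0$ such that, for
all large $n$, one can construct in polynomial time a $0/1$ matrix ${\bf E}$ with
$n$ columns, at most $\theta n$ rows and $d_0$ ones per column, for which
\[
\|\z_T\|_1\le\chi\|\z\|_1\qquad\text{whenever }{\bf E}\z=0\text{ and }|T|\le\beta n .
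\]
This is the adjacency matrix of a lossless expander from \cite{CRVW}, and the
inequality is the null space property of expanders proved in \cite{BGIKS}.
\item[(E2)] For every square $N$ there are eight explicit permutations of
$\{1,\dots,N\}$ whose average has norm at most $5\sqrt2/8$ on functions of mean
zero. These are the Margulis--Gabber--Galil expanders \cite[Theorem 8.2]{HLW}.
Taking all products of a fixed length, we can make this norm smaller than any
given constant with a number of permutations that does not depend on $N$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Choose $\alpha>0$ so small that $p_j+\alpha<1$ for all $j$, and that the value
$\delta'$ of \eqref{eq:deltac} at the fractions $p_j+\alpha$ is less than $\delta$.
Fix $\delta'<\delta_1<\delta_2<\delta$.

\emph{The small matrix.} For a large integer $L$, put
\[
L_j=\lceil\gamma_jL\rceil,\qquad L'=\sum_jL_j,\qquad
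k_j'=\lceil(p_j+\alpha)L_j\rceil,\qquad m_0=\lfloor\delta_1L\rfloor .
\]
The model with class sizes $L_j$ and sparsities $k'_j$ has
$\Delta\le(1-\eps)m_0$, for some $\eps\in(0,\frac12]$ that does not depend on $L$.
Take a matrix that satisfies Theorem~\ref{thm:main}(1) for this model. Round it to
a rational matrix $\B$, with an error of at most $c\sqrt{m_0}/(2C)$ in operator
norm. By \eqref{eq:stable}, on every admissible support $S'$ of the small model,
all but a fraction $\eta_L$ of the sign patterns $\s'$ satisfy
\begin{equation}
\ell_{S',\s'}(\z)\ge\frac c2\|\w_{S'}\|\|\z\|\ge\nu\|\z\|_1
\qquad\text{whenever }\B\z=0 .
\label{eq:gadget}
\end{equation}
Here $\eta_L\to0$ as $L\to\infty$, and
$\nu=\frac c2\min_j\omega_j\cdot\min_j\sqrt{p_j}$ does not depend on $L$.

\emph{The additional rows.} Put $\omega=\max_j\omega_j$. Take ${\bf E}$ and $\beta$
from (E1) with $\theta=\delta-\delta_2$ and $\chi=\nu/(2\nu+2\omega)$. Now fix $L$
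so large that $L'\le3L/2$ and
\begin{equation}
\eta_L+\sum_j\frac1{2\alpha^2L_j}\le\frac{\eta\beta}2 .
\label{eq:L}
\end{equation}
From here on $\B$ is a constant matrix, which is built into the algorithm.

\emph{The matrices.} Let $N=\lceil\sqrt{n/L}\,\rceil^2$. Arrange the coordinates in
an $N\times L'$ array in which class $K_j$ occupies $L_j$ columns. This is possible
because $NL_j\ge n_j$. Unused cells hold dummy coordinates, which are always zero.
By (E2), let $\Pi$ be a list of boundedly many permutations of $\{1,\dots,N\}$ whose
averaging operator ${\bf P}$ has norm at most $1/L'$ on functions of mean zero.

A seed consists of $\pi_1,\dots,\pi_{L'}\in\Pi$ and $\xiv\in\{\pm1\}^{L'}$, so the
number of seeds is a constant $D$. For a given seed, block $i$ consists of the cells
$(\pi_l(i),l)$ for $1\le l\le L'$. The $N$ blocks partition the array. The matrix of
the seed applies $\B\diag(\xiv)$ to each block, and applies ${\bf E}$ to the whole
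signal. For large $n$ it has at most $m_0N+\theta n\le\delta n$ rows, and
$NL'\le2n$. This proves part (1).

\emph{Most blocks are good.} Fix $\x$ and an admissible $S$, and choose $\s$ with
$s_ix_i\ge0$ on $S$. Pick a seed and a block $i$ uniformly at random. Let $X_j$ be
the number of elements of $S\cap K_j$ in the block. Each $\pi_l(i)$ is uniform, so
$\E X_j=p_jn_j/N\le p_jL_j$. Let $F_l$ be the indicator of $S$ in column $l$, minus
its mean. For $l\ne l'$,
\[
\E\,F_l(\pi_l(i))F_{l'}(\pi_{l'}(i))
=\frac1N\langle{\bf P}F_l,{\bf P}F_{l'}\rangle\le\frac1{4L'^2}.
\]
Hence $\Var X_j\le L_j/4+1/4\le L_j/2$, and
$\Prob\{X_j>k_j'\}\le1/(2\alpha^2L_j)$.

If $X_j\le k'_j$ for all $j$, extend the part of $(S,\s)$ in the block to a signed
admissible support of the small model, by a rule that does not look at $\xiv$. After
multiplication by $\xiv$ the signs are uniform, so \eqref{eq:gadget} holds for them
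with probability at least $1-\eta_L$. Call the block \emph{good} in this case, and
\emph{bad} in all others. By \eqref{eq:L} and Markov's inequality, all but a
fraction $\eta$ of the seeds have at most $\beta N/2$ bad blocks.

\emph{Recovery.} Fix such a seed, and let $T$ be the set of actual coordinates in
its bad blocks. Then $|T|\le\beta n$. Let $\z$ be in the null space of the matrix of
this seed. Extending a signed support can only decrease $\ell$. By
\eqref{eq:gadget}, a good block therefore contributes to $\ell_{S,\s}(\z)$ at least
$\nu$ times the $\ell_1$ norm of $\z$ on the block. A bad block contributes at least
$-\omega$ times that norm. Consequently
\[
\ell_{S,\s}(\z)\ge\nu\|\z\|_1-(\nu+\omega)\|\z_T\|_1\ge\frac\nu2\|\z\|_1 .
\]
With $\z=\hat\x-\x$, inequality \eqref{eq:descent} gives
$\|\hat\x-\x\|_1\le(4\omega/\nu)\|\x_{\Sb}\|_1$.
\end{proof}

\section{Prior Information That Depends on the Matrix}
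\label{sec:prior}

In recursive recovery \cite{VL}, the classes are formed from earlier
reconstructions. If the same matrix is used again, the classes depend on it, and
the weak threshold does not apply as it is usually stated. Since $\Lambda$ is
arbitrary in Theorem~\ref{thm:one}, this dependence is harmless.

\begin{thm}
\label{thm:partitions}
Fix a proportional model with its weights, and $\delta>\delta_c$. Let
$m=\lceil\delta n\rceil$. There are $c,C>0$ such that, for large $n$ and with
probability at least $1-e^{-m}$, the following holds. For every partition into
classes of sizes $\gamma_1n,\dots,\gamma_un$, and every support that is admissible
for that partition, all but a fraction $e^{-cn}$ of the sign patterns are
$(c,C)$-stable for the weights of that partition.
\end{thm}

\begin{proof}
There are at most $(2u)^n$ pairs of a partition and a support. Each has
$\Delta=\delta_cn$ and $k_{\w}\ge n\min_j\gamma_jp_j$. Apply
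Theorem~\ref{thm:one} with $\Lambda=1+\delta^{-1}\log(2u)$ and take a union bound.
\end{proof}

Suppose, for example, that one matrix is used for $e^{cn/2}$ rounds. In each round
an adversary who knows the matrix and the whole past chooses the classes and an
admissible support. Fresh random signs are then drawn, and the adversary chooses
the amplitudes. With probability at least $1-e^{-m}-e^{-cn/2}$, every signal is
recovered, and \eqref{eq:robust} holds in every round.

The signs must be independent of the choice of the classes and the support. For
this reason Theorem~\ref{thm:partitions} does not by itself analyze the two-step
reweighted algorithm discussed in \cite{KXAH}, in which the classes are computed
from the signal that is being recovered.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We showed that the sectional and weak thresholds of weighted $\ell_1$ minimization
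coincide. A bad support is not enough to make a Gaussian matrix fail below the weak
threshold, because the signs must be badly chosen as well. We also showed that, for
linear sparsity, explicit sparse matrices and a bounded number of random bits reach
this threshold for every signal.

We have not determined the strong threshold, and three further questions remain
open. First, Theorem~\ref{thm:main} shows that a single matrix works on all
supports, but we do not know how to construct one in deterministic polynomial time.
Second, our lower bound applies to Gaussian matrices, and we do not know whether
some other matrix has a better sectional threshold. Third, it would be interesting
to find the width of the transition that is uniform over supports. We have shown
only that it is $o(\Delta)$ as $k\to\infty$.

\begin{thebibliography}{99}
\small

\bibitem{Ahl} R. Ahlswede, Elimination of correlation in random codes for
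arbitrarily varying channels, \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978).

\bibitem{AEL} N. Alon, J. Edmonds and M. Luby, Linear time erasure codes with
nearly optimal recovery, \emph{FOCS}, 1995.

\bibitem{ALMT} D. Amelunxen, M. Lotz, M. McCoy and J. Tropp, Living on the edge:
phase transitions in convex programs with random data, \emph{Inf. Inference} 3
(2014).

\bibitem{BLM} M. Bayati, M. Lelarge and A. Montanari, Universality in polytope
phase transitions and message passing algorithms, \emph{Ann. Appl. Probab.} 25
(2015).

\bibitem{BGIKS} R. Berinde, A. Gilbert, P. Indyk, H. Karloff and M. Strauss,
Combining geometry and combinatorics: a unified approach to sparse signal recovery,
\emph{Allerton Conference}, 2008.

\bibitem{CP} E. Cand\`es and Y. Plan, Near-ideal model selection by $\ell_1$
minimization, \emph{Ann. Statist.} 37 (2009).

\bibitem{CR} E. Cand\`es and J. Romberg, Quantitative robust uncertainty principles
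and optimally sparse decompositions, \emph{Found. Comput. Math.} 6 (2006).

\bibitem{CRVW} M. Capalbo, O. Reingold, S. Vadhan and A. Wigderson, Randomness
conductors and constant-degree lossless expanders, \emph{STOC}, 2002.

\bibitem{CRPW} V. Chandrasekaran, B. Recht, P. Parrilo and A. Willsky, The convex
geometry of linear inverse problems, \emph{Found. Comput. Math.} 12 (2012).

\bibitem{DJRV} M. D\'iaz, M. Junca, F. Rinc\'on and M. Velasco, Compressed sensing
of data with a known distribution, \emph{Appl. Comput. Harmon. Anal.} 45 (2018).

\bibitem{D06} D. Donoho, High-dimensional centrally symmetric polytopes with
neighborliness proportional to dimension, \emph{Discrete Comput. Geom.} 35 (2006).

\bibitem{DT09} D. Donoho and J. Tanner, Counting faces of randomly projected
polytopes when the projection radically lowers dimension, \emph{J. Amer. Math.
Soc.} 22 (2009).

\bibitem{FM} R. Foygel and L. Mackey, Corrupted sensing: novel guarantees for
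separating structured signals, \emph{IEEE Trans. Inform. Theory} 60 (2014).

\bibitem{Gor85} Y. Gordon, Some inequalities for Gaussian processes and
applications, \emph{Israel J. Math.} 50 (1985).

\bibitem{Gor88} Y. Gordon, On Milman's inequality and random subspaces which escape
through a mesh in $\R^n$, \emph{Lecture Notes in Math.} 1317, 1988.

\bibitem{Gross} D. Gross, Recovering low-rank matrices from few coefficients in any
basis, \emph{IEEE Trans. Inform. Theory} 57 (2011).

\bibitem{GZ} A. Guionnet and O. Zeitouni, Concentration of the spectral measure for
large matrices, \emph{Electron. Commun. Probab.} 5 (2000).

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their
applications, \emph{Bull. Amer. Math. Soc.} 43 (2006).

\bibitem{KXAH} M. A. Khajehnejad, W. Xu, A. S. Avestimehr and B. Hassibi, Analyzing
weighted $\ell_1$ minimization for sparse recovery with nonuniform sparse models,
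arXiv:1009.3525, 2010.

\bibitem{KM} C. K\"ummerle and D. G. Mixon, Explicit restricted isometries with
$k=m^{2/3-o(1)}$, arXiv:2611.14475, 2026.

\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon},
American Mathematical Society, 2001.

\bibitem{MJGD} H. Monajemi, S. Jafarpour, M. Gavish, Stat 330/CME 362 Collaboration
and D. Donoho, Deterministic matrices matching the compressed sensing phase
transitions of Gaussian random matrices, \emph{Proc. Natl. Acad. Sci. USA} 110
(2013).

\bibitem{OKH} S. Oymak, M. A. Khajehnejad and B. Hassibi, Recovery threshold for
optimal weight $\ell_1$ minimization, \emph{ISIT}, 2012.

\bibitem{Proj} \emph{A projection criterion for Gaussian phase transitions in basis
pursuit}, arXiv:2612.44452.

\bibitem{Smith} A. Smith, Scrambling adversarial errors using few random bits,
optimal information reconciliation, and better private codes, \emph{SODA}, 2007.

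\bibitem{Sto} M. Stojnic, Various thresholds for $\ell_1$-optimization in
compressed sensing, arXiv:0907.3666, 2009.

\bibitem{TAH} C. Thrampoulidis, E. Abbasi and B. Hassibi, Precise error analysis of
regularized $M$-estimators in high dimensions, \emph{IEEE Trans. Inform. Theory} 64
(2018).

\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi, Regularized linear
regression: a precise analysis of the estimation error, \emph{COLT}, 2015.

\bibitem{Tropp} J. Tropp, On the conditioning of random subdictionaries,
\emph{Appl. Comput. Harmon. Anal.} 25 (2008).

\bibitem{VL} N. Vaswani and W. Lu, Modified-CS: modifying compressive sensing for
problems with partially known support, \emph{IEEE Trans. Signal Process.} 58 (2010).

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge
University Press, 2018.

\bibitem{Wang} Y. Wang, Random matrices and erasure robust frames, \emph{J. Fourier
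Anal. Appl.} 24 (2018).

\end{thebibliography}

\appendix
\bigskip
\noindent{\Large\bf Appendix. Proof of Important Lemmas}

\section{Proof of Lemma~\ref{lem:cube}}
\label{app:cube}

Since $F$ is odd, the set $U=\{F\le0\}$ contains at least half of the cube. Let
\[
Y(\s)=\min_{\s'\in U}\|\bv(\s)-\bv(\s')\|^2
=\min_{\s'\in U}\sum_{i:\,s_i\ne s_i'}4t_i^2 .
\]
The Lipschitz condition gives $(F_+)^2\le Y$. Changing $s_i$ changes $Y$ by at most
$4t_i^2$, so the Efron--Stein inequality gives
\[
\Var Y\le4\sum_{i\in S}t_i^4\le4\|\tv_S\|_\infty^2\|\tv_S\|^2 .
\]
Because $Y$ vanishes on $U$, the Cauchy--Schwarz inequality gives
$(\E Y)^2\le\frac12\E Y^2$, that is, $(\E Y)^2\le\Var Y$. Using again that $F$ is
odd, we conclude that
\[
\E F^2=2\,\E(F_+)^2\le2\,\E Y\le4\|\tv_S\|_\infty\|\tv_S\| .\qquad\square
\]

\section{Proof of Lemma~\ref{lem:cond}}
\label{app:cond}

Write $W(\mathcal V)=\E\sup_{\z\in\mathcal V}\langle\g,\z\rangle$ for the Gaussian
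width of a set. Define $t_0>0$ by $\varrho(t_0)=1-\eps/2$, and let
$T=S\cup\{i:t_i\le t_0\}$. Every element of $T$ contributes at least $1-\eps/2$ to
the sum in the hypothesis. Hence
\[
|T|\le\frac{1-\eps}{1-\eps/2}\,m\le(1-\eps/2)m .
\]
Put $H=5+2\sqrt{2\Lambda+4}$. Let $\rho\in(0,\frac14]$ be a small number, depending
only on $\eps$ and $\Lambda$, that is chosen below. For $\beta>0$, consider
\[
\mathcal V=\{\z:\ \z_T=0,\ \|\z\|\le1,\ \|\z\|_{\tv}\le\beta\sqrt m\}.
\]
For $R\ge1$ we have $|g_i|\le Rt_i+(|g_i|-Rt_i)_+$. Together with \eqref{eq:rho},
this gives
\[
W(\mathcal V)\le R\beta\sqrt m+\Big(\sum_{i\notin T}\varrho(Rt_i)\Big)^{1/2}
\le\big(R\beta+e^{-(R^2-1)t_0^2/4}\big)\sqrt m .
\]
Choose first $R$ and then $\beta$, in terms of $\rho$ and $\eps$, so that
$W(\mathcal V)\le\rho\sqrt m$.

By Sudakov's inequality \cite{Ver}, $\mathcal V$ contains a $\rho$-net with at most
$e^{C_0m}$ points, where $C_0$ is an absolute constant. The unit ball of $\R^T$
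contains a $\rho$-net with at most $(3/\rho)^{|T|}$ points. Let $\mathcal N$ be the
set of sums of one point from each net, and let
\[
\mathcal D=\{\z_1+\z_2:\ \z_1\in\mathcal V-\mathcal V,\ \z_2\in\R^T,\
\|\z_1\|\le\rho,\ \|\z_2\|\le\rho\}.
\]
Every unit vector $\z$ with $\|\z_{\Sb}\|_{\tv}\le\beta\sqrt m$ lies in
$\y+\mathcal D$ for some $\y\in\mathcal N$, and this $\y$ has $\|\y\|\ge1/2$.

The set $\mathcal D$ has radius at most $2\rho$ and width at most $3\rho\sqrt m$.
The Chevet--Gordon inequality \cite{Gor85} bounds
$\E\sup_{\z\in\mathcal D}\|\A\z\|$ by the width plus $\sqrt m$ times the radius,
which is at most $5\rho\sqrt m$. By Gaussian concentration,
\[
\sup_{\z\in\mathcal D}\|\A\z\|\le H\rho\sqrt m
\]
except with probability $e^{-(\Lambda+2)m}$.

The Chernoff bound gives $\Prob\{\|\h\|\le x\sqrt m\}\le(\sqrt e\,x)^m$ for all
$x>0$. Thus the probability that some $\y\in\mathcal N$ with $\|\y\|\ge1/2$
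satisfies $\|\A\y\|\le2H\rho\sqrt m$ is at most
\[
e^{C_0m}\Big(\frac3\rho\Big)^{(1-\eps/2)m}\big(4\sqrt e\,H\rho\big)^m
\le\big(12\sqrt e\,e^{C_0}H\rho^{\eps/2}\big)^m .
\]
Choose $\rho$ so that this is at most $e^{-(\Lambda+2)m}$.

Outside an event of probability $2e^{-(\Lambda+2)m}\le\frac12e^{-\Lambda m}$, every
unit vector $\z$ therefore satisfies $\|\z_{\Sb}\|_{\tv}>\beta\sqrt m$ or
$\|\A\z\|\ge H\rho\sqrt m$. This proves \eqref{eq:cond} with
$C_1=\max\{1/\beta,1/(H\rho)\}$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:bounded}}
\label{app:bounded}

Let $t_1\ge1$ be a large number, depending only on $\eps$ and $\Lambda$, and let
$I=\{i:t_i\le t_1\}$. (Here $t_1$ denotes this cutoff, and not an entry of $\tv$.)
Since $\|\tv_S\|^2\le\eps m/4$, we have $|S\setminus I|\le\eps m/4$. There are two
cases.

Suppose first that $|I|\ge(1+\eps/4)m$, so that $m\le(1-\eps/8)|I|$. Let $\A_I$
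consist of the columns of $\A$ indexed by $I$. Apply Lemma~\ref{lem:cond} to the
$|I|\times m$ Gaussian matrix $\A_I^T$, with the full set $\{1,\dots,m\}$ as the
support and $\eps/8$ in place of $\eps$. With probability at least
$1-\frac12e^{-\Lambda m}$, we have $\sqrt{|I|}\,\|\lam\|\le C_1\|\A_I^T\lam\|$ for
all $\lam$. If $|(\A^T\lam)_i|\le t_i$ for all $i$, then
$\|\A_I^T\lam\|\le t_1\sqrt{|I|}$, and so $\|\lam\|\le C_1t_1$.

Suppose now that $|I|<(1+\eps/4)m$. Since $\varrho\le1$, the hypothesis implies
that $\sum_{i\notin S\cup I}\varrho(t_i)\ge\eps m/4$. Let
$\mathcal K=\{\vv:|v_i|\le t_i/2\text{ for all }i\}$. By \eqref{eq:rho},
\[
\E\dist(\g,\mathcal K)^2\ge\sum_{i\notin S\cup I}\varrho(t_i/2)\ge Hm,
\qquad\text{where}\quad H=\frac\eps4\,e^{3t_1^2/8}.
\]
The $\sqrt2$-Lipschitz function $\dist(\g,\mathcal K)-\|\h\|$ therefore has mean at
least $\sqrt{Hm-1}-\sqrt m$. If the cutoff is large enough, this function exceeds
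$1$ except with probability $e^{-(\Lambda+2)m}$. Apply \eqref{eq:gordon1} with
$\mathcal R=\{1\}$ and $\alpha=1$. Except with probability
$2e^{-(\Lambda+2)m}\le\frac12e^{-\Lambda m}$, no unit vector $\lam$ satisfies
$\A^T\lam\in\mathcal K$. By homogeneity, every $\lam$ with $|(\A^T\lam)_i|\le t_i$
for all $i$ then has $\|\lam\|<2$.

The lemma follows with $R_0=\max\{2,C_1t_1\}$. \hfill$\square$

\end{document}
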